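\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conditions}[theorem]{Conditions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bW}{\breve{W}}
\newcommand{\bT}{\mathbf{T}}
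\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\ol}{\overline}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\BB}{\mathrm{BB}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Gr}{Gr}

\title{Bounded lattices and function field-valued points on Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a smooth curve over a finite field or its algebraic closure. Bakker, Shankar and Tsimerman proved that generically ordinary morphisms from $C$ to an arbitrary Shimura variety have bounded degree up to $p$-Hecke correspondences. We give a simpler proof, which uses neither companions nor any finiteness theorem for local systems. We construct a lattice of bounded degree in each $F$-isocrystal directly, and reach it, up to a bounded error, by one Hecke operator applied to a lift of the curve. The same lattice gives the corresponding theorem for abelian schemes.
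\end{abstract}

\section{Introduction}

\subsection{Abelian varieties}

The Arakelov inequality of Faltings and Deligne \cite{Fa1,De2} bounds the degree of the Hodge bundle of an abelian scheme over a complex curve. In characteristic $p$ there is no such bound, since pulling back by Frobenius multiplies the degree by $p$. Bakker, Shankar and Tsimerman \cite{BST2} showed that a bound exists once one may move by $p$-power isogenies, and their main theorem extends this to all Shimura varieties. Our purpose is to give a simpler proof of their results.

Throughout, $k$ is a finite field of characteristic $p$ or an algebraic closure of one, and $C/k$ is a smooth irreducible curve with smooth compactification $\ol C$. The \textit{Hodge degree} of an abelian scheme over $C$ is the degree of its Hodge bundle on a cover of $\ol C$ where it is semistable, divided by the degree of the cover. We call the abelian scheme \textit{tame} if its prime-to-$p$ Tate modules are tamely ramified.

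\begin{theorem}\label{thm:av}
For each $g>0$ there is an integer $B=B(C,g)$ such that every tame abelian scheme of dimension $g$ over $C$ admits a $p$-power isogeny to one of Hodge degree at most $B$. The same holds for principally polarized abelian schemes and polarized isogenies. If $k$ is finite, then in both cases there are finitely many $p$-power isogeny classes.

For any $k$, there are finitely many polarized classes whose geometric monodromy is Zariski dense in $\Sp_{2g}$.
\end{theorem}

\begin{remark}
Tameness is automatic if $C$ is proper or $p>2g+1$. It is absent from the original statement of \cite[Theorems 1.1, 1.2]{BST2}, though it enters the proof and appears in the formulation in \cite[\S4]{Che}. It cannot be dropped. For odd $p$, take the Weil restriction of the Legendre family along the finite \'etale map $x\mapsto x+(x(x-1))^{-p}$ onto $\mathbb A^1$. Its pullbacks by polynomials are generically ordinary and have arbitrarily many non-ordinary fibers. By the Hasse invariant, the least Hodge degree in their isogeny classes is unbounded.
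\end{remark}

\subsection{General Shimura varieties}

The following is the main theorem of \cite{BST2}, which we prove in the same generality. The terminology is recalled in \S\ref{sec:background} and \S\ref{sec:ordinary}.

\begin{theorem}\label{thm:main}
Let $\cS$ be the integral canonical model \cite{BST1} of a Shimura variety $S$, satisfying Conditions \ref{cond}. There is an integer $B=B(C,S)$ such that the $p$-Hecke orbit of any generically ordinary $f:C\to\cS$ contains a morphism $f':C\to\cS$ of Griffiths degree at most $B$. If $k$ is finite, there are finitely many such orbits.

For any $k$, there are finitely many such orbits with maximal algebraic monodromy.
\end{theorem}

\subsection{Proof outline}

The argument of \cite{BST2} has two halves. The first shows that only finitely many $F$-isocrystals occur. It uses companions, hence the Langlands correspondence, and finiteness theorems of Deligne and Litt. The second constructs Hecke morphisms and a lift of Frobenius on the whole formal ordinary locus. It uses special points and D'Addezio's parabolicity theorem. We replace both halves by the following three steps, which treat one $f$ at a time.

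\begin{enumerate}
\item The isocrystal of $f$ is a flat bundle on a curve in characteristic zero, so it is generated by sections with few poles. By Nakayama's lemma, boundedly many derivatives and Frobenius iterates of these sections span a crystal. This crystal has bounded degree, but it has no $G$-structure.
\item We lift $f$ to characteristic zero near its generic point, so that this crystal corresponds to a Galois-stable lattice $\Lambda$. Every Galois-stable lattice with $G$-structure gives a Hecke translate of the lift, and hence of $f$.
\item A stable lattice with $G$-structure that is closest to $\Lambda$ can be recovered from $\Lambda$, up to a bounded error, by boundedly many tensor operations. So it also has bounded degree. This step is a statement about $p$-adic groups alone.
\end{enumerate}

Besides standard facts on ordinary crystals, the degree bound uses Fontaine--Laffaille theory and the full faithfulness theorem of de Jong and Kedlaya, both of which are also used in \cite{BST2}, and Kempf's theorem on instability. Special points enter only in the assertion about maximal monodromy.

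Several ingredients have precedents. The slope estimate in (1) is the usual one behind Arakelov inequalities, and the use of Nakayama's lemma for Frobenius follows Zink \cite{Zi}. Lattices with semistable reduction are constructed in \cite[Proposition 4.1]{ES} by Langton's method. Producing isogenous points from a lift with a well-chosen Hodge filtration is a technique of Kisin \cite[\S1]{Ki}. From \cite{BST2} we take the idea of reading the degree from the crystal, and the argument with commuting monodromy groups. Finally, Cheng \cite[\S4]{Che} reports that an explicit Arakelov-type bound is known for semistable abelian schemes up to $p$-power isogeny. We have not seen its proof, and claim no priority for a direct approach in that case.

\subsection{Outline}
In \S2 we construct bounded lattices and prove the group-theoretic statement in (3). In \S3 we treat abelian schemes; the later sections do not depend on it. We recall the setting for Shimura varieties in \S4, study generically ordinary curves in \S5, and prove Theorem \ref{thm:main} in \S6.

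\section{Lattices and $G$-structures}

\subsection{Bounded lattices}\label{sec:lattices}

Put $D=\ol C\setminus C$ and fix a smooth projective lift $(\cC,\cD)$ of $(\ol C,D)$ to $W(k)$. Let $R$ be the completed local ring of $\cC$ at the generic point of $\ol C$. Fix a lift $\sigma$ of Frobenius on an affine open of the formal completion of $\cC$. It acts on $R$.

By an \textit{$F$-crystal} we mean a locally free log crystal $\cM$ on $(\ol C,D)$ with an isomorphism $\varphi:F^*\cM[1/p]\to\cM[1/p]$. We view $\cM$ as an algebraic vector bundle on $\cC$ with a log connection $\nabla$. Let $r$ be its rank, $\cE=\cM[1/p]$ its $F$-isocrystal, and $M=\cM\otimes R$. The existence of $\varphi$ forces the residues to be nilpotent, so every $\nabla$-stable subbundle of $\cE$ has degree zero.

\begin{theorem}[de Jong, Kedlaya; {\cite{dJ2}, \cite[Theorems 5.3, 7.3]{Ked}}]\label{thm:ff}
A morphism between the restrictions of two such $F$-isocrystals to a dense open subset of $C$ extends uniquely to $(\ol C,D)$.
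\end{theorem}

A \textit{lattice} in $\cE$ is an $R$-lattice $N\subset M[1/p]$. It is \textit{horizontal} if it is stable under $\nabla$. We write $\Phi N$ for the $R$-span of $\varphi(N)$. The sections of $\cE$ that lie in $N$ form a reflexive coherent sheaf on the regular surface $\cC$, hence a vector bundle $\cN$. It is the unique vector bundle extending $\cE$ with $\cN\otimes R=N$. Its restriction to $\ol C$, denoted $\ol N$, has degree zero.

\begin{definition}
Let $b\geq0$. A lattice $N$ is \textit{$b$-bounded} if there is a generically surjective map $\bigoplus L_i\to\ol N$, where the $L_i$ are line bundles of degree at least $-b$. We say \textit{bounded} when $b$ depends only on $C$ and $r$ (and later $S$).
\end{definition}

\begin{lemma}\label{lem:operations}
Let $N$ and $N'$ be $b$-bounded lattices.
\begin{enumerate}
\item A lattice which is a sum of images of $b$-bounded lattices under morphisms of isocrystals is $b$-bounded.
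\item $N^{\otimes d}\otimes(\det N)^{\otimes e}$ is $db$-bounded for $d\geq0$ and $e\in\Z$. The dual $N^\vee$ is $rb$-bounded, and $N\cap N'$ is $r^2b$-bounded.
\item If $N$ is horizontal, then $\Phi N$ is horizontal and $pb$-bounded.
\item Every subsheaf of $\ol N$ has degree at most $rb$. Conversely, a lattice whose reduction has bounded Harder--Narasimhan slopes is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the morphisms induce maps on the reductions which together are generically surjective. For (2), take tensor products of the $L_i$ and use $\deg\ol N=0$. Then use $N^\vee=\bigwedge^{r-1}N\otimes(\det N)^{-1}$ and $N\cap N'=(N^\vee+N'^\vee)^\vee$. In (3), $\cN$ is a log crystal, and $\varphi$ identifies $F^*\cN$ with the bundle attached to $\Phi N$. Hence $\ol{\Phi N}=F^*\ol N$. For (4), a quotient bundle of $\ol N$ of rank $d$ is generically spanned by $d$ of the $L_i$, so it has degree at least $-db$. The converse follows from Riemann--Roch.
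\end{proof}

\begin{lemma}\label{lem:nakayama}
Let $\theta$ be a covariant derivative or a Frobenius-linear operator on a vector space of dimension at most $r$ over the fraction field of a Cohen ring. If $\theta$ preserves some lattice, then for every vector $s$ the module spanned by $s,\theta s,\dots,\theta^{r-1}s$ is $\theta$-stable.
\end{lemma}

\begin{proof}
All the iterates of $s$ together span a free module $L$ of rank at most $r$. In $L/pL$, the spans of the first $j$ iterates grow strictly with $j$ until they become constant. So the first $r$ iterates span $L/pL$, and hence $L$.
\end{proof}

\begin{proposition}\label{prop:exists}
$\cE$ contains a bounded horizontal lattice.
\end{proposition}

\begin{proof}
If two consecutive Harder--Narasimhan slopes of $\cE$ differed by more than $\deg\Omega^1_{\ol C}(\log D)$, the corresponding step of the filtration would have zero second fundamental form. It would be a $\nabla$-stable subbundle of positive degree, which is impossible. Hence the slopes of $\cE$ are bounded.

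Fix a nonzero effective divisor $H\subset\cC$, flat over $W(k)$. For some $n=n(C,r)$ the bundle $\cE(nH)$ is globally generated, and $T_{\cC}(-\log\cD)(nH)$ has a section $\partial$ which is nonzero modulo $p$. Choose sections $s_1,\dots,s_r$ of $\cE(nH)$ which generically form a basis. By Lemma \ref{lem:nakayama}, the $\nabla_\partial^js_i$ with $0\leq j<r$ span a horizontal lattice $N$. They are global sections of $\cN(rnH)$, so $N$ is bounded.
\end{proof}

\subsection{Recovering a $G$-structure}

Let $V$ be an $r$-dimensional $\Q_p$-vector space with a lattice $\Lambda_0$. Let $\cG\subset\GL(\Lambda_0)$ be a connected reductive subgroup over $\Z_p$, with generic fiber $G$, and put $K_p=\cG(\Z_p)$.

\begin{definition}
A lattice in $V$ is \textit{$c$-derived} from a lattice $\Lambda\subset V$ if it is a finite sum of modules $\psi(\Lambda^{\otimes d}\otimes(\det\Lambda)^{\otimes e})$, where $0\leq d\leq c$, $e\in\Z$, and $\psi:V^{\otimes d}\otimes(\det V)^{\otimes e}\to V$ is linear and $G$-equivariant.
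\end{definition}

\begin{proposition}\label{prop:group}
There is an integer $c$, depending only on $\cG\subset\GL(\Lambda_0)$, with the following property. For any subgroup $\Gamma\subset K_p$ and any $\Gamma$-stable lattice $\Lambda\subset V$, there are $g\in G(\Q_p)$ and a lattice $\Lambda_1$, $c$-derived from $\Lambda$, such that $g\Lambda_0$ is $\Gamma$-stable and
\[g\Lambda_0\subset\Lambda_1\subset p^{-c}g\Lambda_0.\]
\end{proposition}

We use Kempf's theorem \cite[3.4, 3.5, 4.2]{Kem} in the following form. Let $x$ be a rational point of a representation $Y$ of $G$ whose orbit is not Zariski closed. Then there is a nontrivial rational cocharacter $\lambda$ such that $\lim_{t\to0}\lambda(t)x$ exists, and such that the parabolic subgroup
\[P(x)=\{g:\textstyle\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}\text{ exists}\}\]
is canonical. That is, $P(gx)=gP(x)g^{-1}$, and $P(\alpha x)=P(x)$ for each $G$-equivariant automorphism $\alpha$ of $Y$.

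\begin{proof}
Put $U_0=(\det V)^{-1}$ and $U_j=\bigwedge^jV$ for $1\leq j\leq r$, with the bases and norms induced by a basis of $\Lambda_0$. Write $\Lambda=h\Lambda_0$. Among the $g\in G(\Q_p)$ with $\det g=1$ and $g^{-1}\Gamma g\subset K_p$, choose one which minimizes the product of operator norms
\[\prod_j\|g^{-1}h\|_{U_j}.\]
A minimum exists, since the norms lie in $p^\Z$ and $\|a\|_{U_j}\geq|\det a|^{j/r}$ for $j\geq1$. Replacing $(\Gamma,h)$ by $(g^{-1}\Gamma g,g^{-1}h)$, we may assume that the minimum is attained at $g=1$. We show that for such \textit{minimal} pairs the conclusion holds with $g=1$ and a uniform $c$. If not, choose minimal pairs $(\Gamma_n,h_n)$ for which it fails with $c=n$.

Let $G$ act on $Y=\bigoplus_j\End(U_j)$ by left multiplication. For $h\in\GL(V)$ define $x(h)\in Y$ by letting $x(h)_j$ be the action of $h$ on $U_j$, scaled by a power of $p$ to have norm $1$. The $p$-adic closure $\Omega$ of the set of all $x(h)$ is compact, so we may assume that $x(h_n)\to x\in\Omega$.

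\medskip
\textbf{Step 1: every $y\in\Omega$ has unipotent stabilizer.}
By the theory of elementary divisors, for each $h$ there is a basis $v_1,\dots,v_r$ of $\Lambda_0$ with $v_1\wedge\dots\wedge v_j\in x(h)_j(\bigwedge^j\Lambda_0)$ for all $j\geq1$. By compactness the same is true for $y$. An element fixing $y$ fixes all of these wedges, so it is unipotent.

\medskip
\textbf{Step 2: the orbit of $x$ is closed.}
Suppose not, and take $\lambda$ and $P(x)$ from Kempf's theorem. The components $x_0$ and $x_r$ show that $\det\lambda=1$. By the Iwasawa decomposition, we may conjugate $\lambda$ by $P(x)(\Q_p)$ so that it is a cocharacter of $\cG$. Then $\Lambda_0$ is the sum of its weight spaces for $\lambda$.

Let $\gamma$ be a limit point of elements $\gamma_n\in\Gamma_n$. We have $\gamma_nx(h_n)=x(h_n)\kappa_n$ with $\kappa_n=h_n^{-1}\gamma_nh_n\in\GL(\Lambda_0)$. So $\gamma x=x\kappa$ for some $\kappa\in\GL(\Lambda_0)$. Right multiplication by $\kappa$ commutes with $G$, so $\gamma P(x)\gamma^{-1}=P(x)$, that is, $\gamma\in P(x)$. Hence $\lambda(p)^m\gamma\lambda(p)^{-m}\in K_p$ for every $m\geq0$.

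Fix $m\geq 0$. As $K_p$ is compact and open, it follows that $\lambda(p)^m\Gamma_n\lambda(p)^{-m}\subset K_p$ for large $n$. Minimality now gives $\prod_j\|\lambda(p)^mx(h_n)_j\|\geq1$, and in the limit
\[\prod_j\|\lambda(p)^mx_j\|\geq1.\]
Each factor is at most $1$, because the image of $x_j$ has nonnegative weights for $\lambda$. So each factor equals $1$, and $\lambda(p)^mx=\lim_nx(\lambda(p)^mh_n)$ lies in $\Omega$. Letting $m\to\infty$ gives a point of $\Omega$ fixed by $\lambda$, contradicting Step 1.

\medskip
\textbf{Step 3: conclusion.}
The stabilizer of $x$ is unipotent, and it is reductive by Matsushima's criterion, so it is trivial. Thus $g\mapsto gx$ is a closed immersion $G\to Y$. Since $G$ is linearly reductive, $gx\mapsto g$ extends to a polynomial map $\Psi:Y\to\End(V)$ with $\Psi(gy)=g\Psi(y)$. By polarization, each column of $\Psi(y)$ is a sum of terms $\psi(y_1\otimes\dots\otimes y_d)$. Here the $y_i$ are columns of components of $y$, and $\psi$ belongs to a fixed finite set of $G$-equivariant linear maps $U_{j_1}\otimes\dots\otimes U_{j_d}\to V$.

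Let $L_{n,j}\subset U_j$ be the lattice spanned by the columns of $x(h_n)_j$. It lies in the unit ball, and it is a multiple of $\bigwedge^j(h_n\Lambda_0)$, or of $\det(h_n\Lambda_0)^{-1}$ if $j=0$. So for some $c$ independent of $n$, the module
\[\Lambda_1=\sum_\psi\psi(L_{n,j_1}\otimes\dots\otimes L_{n,j_d})\]
lies in $p^{-c}\Lambda_0$ and is $c$-derived from $h_n\Lambda_0$ as soon as it has full rank. It contains $\Psi(x(h_n))\Lambda_0$, which equals $\Lambda_0$ for large $n$ because $\Psi(x)=1$. This contradicts the choice of $(\Gamma_n,h_n)$.
\end{proof}

\section{Abelian Variety Statements}

Here only \S\ref{sec:lattices} is needed, with $r=2g$. Fix $n\geq3$ prime to $p$. The tame fundamental group of $C$ is topologically finitely generated, so a single tame Galois cover $C'\to C$, with group $\Delta$, trivializes $\cA[n]$ for every tame $\cA$ of dimension $g$. This cover lifts to a cover of $\cC$, and we form our lattices on it. As $\cA_{C'}$ is semistable, its Dieudonn\'e crystal extends to a $\Delta$-equivariant $F$-crystal $\cM$, and its Hodge bundle is a subbundle of $\ol M$ \cite[\S4]{KT}. A principal polarization gives an alternating form on $\cE$ for which $M^\vee=M$.

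Call $N$ a \textit{Dieudonn\'e lattice} if it is horizontal and $\Delta$-stable, and $pN\subset\Phi N\subset N$. Such lattices are preserved by scaling, sums, intersections, and duals with respect to the form.

\begin{proposition}\label{prop:dieudonne}
$\cE$ contains a bounded Dieudonn\'e lattice. If $\cA$ is principally polarized, it can be chosen self-dual.
\end{proposition}

\begin{proof}
Let $N$ be the sum of the $\Delta$-conjugates of the lattice of Proposition \ref{prop:exists}. By Lemma \ref{lem:nakayama}, replacing $N$ by $\sum_{j=0}^{r-1}\Phi^jN$ makes $\Phi N\subset N$. Dually, then replacing $N$ by $\bigcap_{j=0}^{r-1}(p^{-1}\Phi)^jN$ also makes $pN\subset\Phi N$. With Lemma \ref{lem:operations}, this proves the first claim.

For the second, write $N$ as an orthogonal sum of planes $N_i$ with $N_i^\vee=p^{-e_i}N_i$. Then
\[\sum_i\big(p^{-\lfloor e_i/2\rfloor}N\cap p^{\lceil e_i/2\rceil}N^\vee\big)=\bigoplus_ip^{-\lfloor e_i/2\rfloor}N_i.\]
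The left side is a bounded Dieudonn\'e lattice, so we may assume $pN^\vee\subset N\subset N^\vee$. If $N\neq N^\vee$, we shall enlarge $N$ while keeping these properties. This needs to be done at most $g$ times.

The sheaf $Q=\cN^\vee/\cN$ is a quotient of $\ol{N^\vee}$ and a subsheaf of $\ol N$, so it is a vector bundle with bounded slopes. It carries an alternating form, $\nabla$, $\Delta$, and maps $\sF:F^*Q\to Q$ and $\sV:Q\to F^*Q$. It suffices to find a nonzero isotropic subbundle $T$, stable under these structures, whose degree is bounded below. Indeed, its preimage $N'\subset N^\vee$ is then bounded, because $\ol{N'}$ is an extension of $T$ by a quotient of $\ol N$.

Nonzero stable isotropic subbundles exist, since $N+(M\cap N^\vee)$ is a self-dual Dieudonn\'e lattice. Let $T$ be a minimal one. On $T$, each of $\sF$ and $\sV$ is either zero or generically bijective.
\begin{itemize}
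\item If $\sV$ is generically bijective, then $\deg T\leq p\deg T$, so $\deg T\geq0$.
\item If $\sF$ is generically bijective, then $T$ lies in the saturation $Q_1$ of the image of $\sF^r$, whose degree is bounded below. As $\sF$ is generically bijective on $Q_1/T$, we have $\deg(Q_1/T)\leq0$. So $\deg T\geq\deg Q_1$.
\item Suppose both vanish. Boundedness of slopes is preserved by pullback and pushforward along fixed finite maps, and by kernels of maps between bundles with bounded slopes. The largest subbundle $Q_0$ killed by $\sF$ and $\sV$ therefore has bounded slopes, since $F^*Q_0=\ker\sF\cap\ker F^*\sV$ by Cartier descent. Let $\pi$ be $\ol{C'}\to\ol C$ followed by Frobenius. The horizontal $\Delta$-invariant sections of $Q_0$ form the kernel of a linear map on $\pi_*Q_0$, which again has bounded slopes. This kernel is nonzero, since $T$ descends to $k(C)$ and its connection is nilpotent. So it has a nonzero section with bounded poles. That section spans a stable line in $Q$, necessarily isotropic, which we take in place of $T$.\qedhere
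\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:av}]
The lattice $N$ of Proposition \ref{prop:dieudonne} descends to a Dieudonn\'e crystal on $C$. On a smooth curve these are equivalent to $p$-divisible groups \cite[Main Theorem 1]{dJ1}. So $N$ comes from an abelian scheme $\cA'$ that is $p$-power isogenous to $\cA$, and $\cA'$ inherits a principal polarization if $N=N^\vee$. By Theorem \ref{thm:ff} the $F$-crystal of $\cA'$ is $\cN$, so Lemma \ref{lem:operations}(4) bounds its Hodge degree.

Principally polarized $\cA'$ of bounded Hodge degree are given by $\Delta$-equivariant maps of bounded degree from $C'$ to the Siegel variety of level $n$, for finitely many actions of $\Delta$. They therefore form a family of finite type, and there are finitely many if $k$ is finite. The unpolarized case follows, since $(\cA'\times\cA'^\vee)^4$ is principally polarized, has eight times the Hodge degree, and has finitely many direct factors up to isomorphism \cite[16.12, 18.7]{Mi}.

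For the last claim we argue as in \cite{BST2}. Let $k$ be algebraically closed. It suffices to consider a family $\cA$ as above over $C\times Y$, with $Y$ a smooth connected curve, in which one member $\cA_{y}$ has dense monodromy. The tame fundamental group of $C\times Y$ is the product of those of the factors \cite{Or}. So the monodromy along $Y$ lies in $\{\pm1\}$, and we may assume it is trivial. The Tate modules of $\cA$ and $\cA_y\times Y$ are then related by a unique isomorphism that is the identity at $y$. By uniqueness it descends to a finite field. The Tate conjecture for function fields (Zarhin, Mori; see \cite{MB}) gives an isogeny $\cA_y\times Y\to\cA$. At $y$ it is multiplication by an integer $p^am$ with $p\nmid m$. By rigidity of homomorphisms it is divisible by $m$, and the quotient is a polarized $p$-power isogeny.
\end{proof}

\section{Background: Shimura Varieties}\label{sec:background}

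Let $S=S_K(G,X)$ have reflex field $E$, and let $v\mid p$ be a place of $E$. Fix a faithful rational representation of $G$ of dimension $r$ and a $K$-stable lattice in it. Write $\Lambda_0\subset V$ for their completions at $p$, and $\V_\ell$, $\V_p$ for the associated \'etale local systems on $S$. We recall the part of the setting of \cite[\S4]{BST2} that we need. It holds for the model $\cS/\cO_{E_v}$ of \cite{BST1} for all large $p$.

\begin{conditions}\label{cond}\hspace{1em}
\begin{enumerate}
\item $K=K_pK^p$ is neat and $K_p=\cG(\Z_p)$, where $\cG\subset\GL(\Lambda_0)$ is a reductive model of $G$, defined as the stabilizer of tensors $s_\alpha$.
\item $\cS$ is smooth, and has a log smooth compactification $\ol\cS$ mapping to a model $\cS^{\BB}$ of the Baily--Borel compactification. For $\ell\neq p$, the local system $\V_\ell$ extends to $\cS$.
\item Up to a Tate twist, which we suppress, $\V_p$ is associated with a log Fontaine--Laffaille module $\V_{\FL}$ on $\ol\cS$. In particular its weights lie in an interval of length $w\leq p-2$. Over $\cS$, the underlying filtered flat bundle comes from the standard flat $\cG$-bundle and its parabolic reduction, and the association respects the $s_\alpha$.
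\item The Kodaira--Spencer map is immersive. The Griffiths bundle $\bigotimes_i\det\Fil^i$ descends to an ample bundle on $\cS^{\BB}$.
\end{enumerate}
\end{conditions}

We may assume $\dim S>0$, so that $w\geq1$ and $p>2$.

\subsection{Griffiths degree}

A morphism $f:C\to\cS$ extends to $\ol C\to\ol\cS$, and $\V_{\FL}$ pulls back to an $F$-crystal $\cM$. The \textit{Griffiths degree} of $f$ is $\deg f=\sum_i\deg\Fil^i\ol M$. The reduction of a Fontaine--Laffaille module carries its conjugate filtration. This pulls back to an increasing filtration of $\ol M$ by subbundles $Z_i$, with $Z_i/Z_{i-1}\cong F^*\Gr^i_{\Fil}\ol M$. At the generic point, $Z_i$ is the image of $M\cap p^{-i}\Phi M$. Since $\deg\ol M=0$, we have $\deg Z_i=-p\deg\Fil^{i+1}\ol M$, and so
\begin{equation}\label{eq:degree}
p\deg f=-\sum_i\deg Z_i.
\end{equation}
At most $w$ terms of the sum are nonzero.

\subsection{$p$-Hecke orbits and good reduction}

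For $g\in G(\Q_p)$, the cover $S_{K\cap gKg^{-1}}\to S$ classifies lattices in $\V_p[1/p]$ which equal $g\Lambda_0$ in some trivialization of $(\V_p,s_\alpha)$. Translation by $g$ gives a second map to $S$. It pulls $\V_p$ back to this lattice, and $\V_\ell$ back to $\V_\ell$. Let $\mathscr T_g\subset\cS\times\cS$ be the Zariski closure of the resulting correspondence. Following \cite{BST2}, $f$ and $f'$ lie in the same \textit{$p$-Hecke orbit} if $(f,f')$ factors through some $\mathscr T_g$. We say that $f$ has \textit{maximal algebraic monodromy} if, for some $\ell\neq p$, the Zariski closure of the geometric monodromy of $f^*\V_\ell$ contains $G^{\mathrm{der}}$.

We need the usual criterion for good reduction (compare \cite[\S2]{BST1}), in both mixed and equal characteristic.

\begin{lemma}\label{lem:nos}
Let $\cO$ be a discrete valuation ring over $\cO_{E_v}$ with residue characteristic $p$, and let $x$ be a point of $\cS$ over its fraction field. Then $x^*\V_\ell$ is tamely ramified. If it is unramified, then $x\in\cS(\cO)$.
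\end{lemma}

\begin{proof}
Extend $x$ to $\ol\cS(\cO)$, and suppose that the closed point maps to the boundary, whose branches there have equations $z_1,\dots,z_n$. Let $m_i>0$ be the valuation of $x^*z_i$. By Abhyankar's lemma, inertia acts through its tame quotient, and a generator acts by $\prod T_i^{m_i}$. Here the $T_i$ are the local monodromies around the branches, which can be computed in characteristic zero. Over $\mathbb C$, this product is the monodromy of a punctured disc in $S$ whose center lies in the boundary. If it were trivial, the punctured disc would lift to the bounded domain $X$, and so would extend over its center inside $S$.
\end{proof}

\subsection{Fontaine--Laffaille modules}

Below, $\Spf A$ denotes a nonempty affine open of the formal completion of $\cC\setminus\cD$ which is \'etale over $\mathbb G_m$ and on which $\sigma$ is defined. We shrink it freely. Given a filtration of $M[1/p]$ and a lattice $N$, put
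\[N^\sharp=\sum_ip^{-i}(N\cap\Fil^i).\]
The lattice $N$ is \textit{strongly divisible} if $\Phi(N^\sharp)=N$. A lift $\tilde f:\Spec A\to\cS$ of $f$ gives $\cM(A)$ a Hodge filtration and makes it a Fontaine--Laffaille module. In particular $M$ is strongly divisible. Any other horizontal, strongly divisible lattice also defines a Fontaine--Laffaille module after shrinking $\Spf A$.

\begin{theorem}[Faltings {\cite[Theorem 2.6]{Fa2}}]\label{thm:FL}
On Fontaine--Laffaille modules over $A$ with weights in a fixed interval of length at most $p-2$, the functor $\bT$ to representations of $\pi_1(\Spec A[1/p])$ is exact and fully faithful. Its image is closed under subobjects and quotients.
\end{theorem}

We take $\bT$ to be covariant. It thus gives a bijection from Fontaine--Laffaille lattices in $\cM(A)[1/p]$ to Galois-stable lattices in $\tilde f^*\V_p[1/p]$. It commutes with base change. Over the Witt vectors of a perfect field it is the classical functor, with $\bT(N)[1/p]=\Fil^0(N\otimes B_{\cris})^{\varphi=1}$.

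\section{The Ordinary Locus}\label{sec:ordinary}

A point of $\cS$ in characteristic $p$ is \textit{ordinary} if its Newton and Hodge cocharacters are conjugate. Equivalently, the Newton and Hodge polygons of its crystal agree. This is an open condition. If ordinary points exist, then $E_v=\Q_p$ and the Hodge cocharacter has a representative $\mu:\mathbb G_m\to\cG$ over $\Z_p$. The crystal with tensors at an ordinary point over an algebraically closed field $\kappa$ is isomorphic to $\Lambda_0\otimes W(\kappa)$ with Frobenius $\mu(p)\sigma$; see \cite{Wo} and \cite[\S8]{BST1}.

Let $V=\bigoplus V^i$ be the weight decomposition for $\mu$, and let $\fu\subset\Lie G$ be the part of weight $-1$. As $\mu$ is minuscule, $\fu$ is commutative. It consists of all the elements of $\Lie G$ which send each $V^{\leq i}$ into $V^{<i}$.

Fix a generically ordinary $f:C\to\cS$, with associated $\cM$, $\cE$ and $M$. Let $\bW$ be the ring of Witt vectors of $\ol{k(C)}$. The lift $\sigma$ determines a Frobenius-equivariant embedding $R\to\bW$. We fix an identification
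\[M\otimes_R\bW=\Lambda_0\otimes_{\Z_p}\bW,\qquad\varphi=\mu(p)\sigma,\]
which respects the $s_\alpha$. The filtration $V^{\leq i}\otimes\bW$ descends to $R$, since it comes from the slope filtration on the ordinary locus of $C$ \cite[Theorem 2.4.2]{Ka}.

\subsection{Split lattices}

\begin{definition}
A lattice $N$ in $\cE$ is \textit{split} if $N\otimes_R\bW=\Lambda(N)\otimes_{\Z_p}\bW$ for a graded $\Z_p$-lattice $\Lambda(N)=\bigoplus\Lambda(N)^i$ in $V$.
\end{definition}

The lattice $M$ is split. If $N$ is split, then so is $\Phi N$, and $\Lambda(\Phi N)=\mu(p)\Lambda(N)$.

\begin{lemma}\label{lem:split}
$\cE$ contains a lattice which is bounded, horizontal and split.
\end{lemma}

\begin{proof}
Start with the lattice $N$ of Proposition \ref{prop:exists}. For each weight $i$, in increasing order, replace $N$ by $\sum_{j=0}^{r-1}(p^{-i}\Phi)^jN$. The result is bounded and horizontal by Lemma \ref{lem:operations}.

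We claim that after the step for $i$, the module $N\otimes\bW$ is the direct sum of lattices $\Lambda^j\otimes\bW$, with $\Lambda^j\subset V^j$ for $j\leq i$, and a lattice in $V^{>i}\otimes\bW$. Assume this for the previous weight. The step for $i$ only rescales the $\Lambda^j$ with $j<i$. By Lemma \ref{lem:nakayama}, it makes the summand in $V^{\geq i}\otimes\bW$ stable under $p^{-i}\varphi$. By Fitting's lemma, that summand is the sum of a part where $p^{-i}\varphi$ is bijective and a part where it is topologically nilpotent. The first part is spanned by fixed vectors, which lie in $V^i$. The second lies in $V^{>i}\otimes\bW$.
\end{proof}

\begin{lemma}\label{lem:degree}
Suppose that the $F$-crystal of $f':C\to\cS$ is the one attached to a split lattice $M'$ in $\cE$. If $M'\subset N\subset p^{-c}M'$ for a $b$-bounded horizontal split lattice $N$, then $\deg f'\leq wrp^cb$.
\end{lemma}

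\begin{proof}
Let $Z_i\subset\ol{M'}$ be a step of the conjugate filtration, of rank $d$. At the geometric generic point it is spanned by $\Lambda(M')^{\leq i}$. The lattice $N'=\Phi^{c+1}N$ is $p^{c+1}b$-bounded. The elementary divisors of $\Lambda(N')^j$ relative to $\Lambda(M')^j$ have exponents in $[(c+1)j-c,(c+1)j]$. These intervals are disjoint and increase with $j$. Hence a multiple of $\bigwedge^dN'$ by a suitable power of $p$ lies in $\bigwedge^dM'$, and its image modulo $p$ is the line $\det Z_i$. This gives a nonzero map $\bigwedge^d\ol{N'}\to\det Z_i$. So $\deg Z_i\geq-dp^{c+1}b$, and we conclude by \eqref{eq:degree}.
\end{proof}

\subsection{A lift adapted to a lattice}

\begin{lemma}\label{lem:lift}
Let $N$ be a split lattice. There is a lift $\tilde f:\Spec A\to\cS$ of $f$ such that $\Phi N$ is strongly divisible for the Hodge filtration of $\tilde f$.
\end{lemma}

\begin{proof}
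We first find the filtration. Let $\eta\in\Lie\cG$ act by $i$ on $V^i$, and view it in $\End(M)\otimes_R\bW$. Lifting a basis of $\ol{k(C)}$ over $k(C)$ which contains $1$ gives an $R$-linear retraction $\tau:\bW\to R$. Put
\[\eta'=(1\otimes\tau)(\eta)\in\End(M).\]
The operator $\eta$ kills the $s_\alpha$ and preserves every split lattice. It also preserves the slope filtration, and acts by $i$ on its $i$-th graded piece. These are linear conditions defined over $R$, so $\eta'$ satisfies them too. Therefore $\eta'=\eta+u$, where $u\in\fu\otimes\bW$ preserves the base change of every split lattice. So does $\exp(u)$, since $u^{w+1}=0$ and $w<p$. As $[u,\eta]=u$, we have $\eta'=\exp(u)\eta\exp(-u)$.

Let $\Fil^i\subset M[1/p]$ be the sum of the eigenspaces of $\eta'$ with eigenvalue at least $i$. Over $\bW$ it becomes $\exp(u)(V^{\geq i}\otimes\bW)$, so it is a $\cG$-filtration of $M$ of type $\mu$. For any split lattice $L$, we compute over $\bW$ that
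\[(\Phi L)^\sharp=\exp(u)\,\mu(p)^{-1}\exp(-u)\,\Phi L=L.\]
Thus $\Phi L$ is strongly divisible. Now the lattice $M^\sharp$ formed with an arbitrary lift of $f$ satisfies $\Phi(M^\sharp)=M$, and so is split. Taking it for $L$, we see that our filtration gives the same $M^\sharp$. Since $\Fil^i$ modulo $p$ is the image of $M\cap p^iM^\sharp$, our filtration reduces to the Hodge filtration of $f$.

Next we approximate it by Hodge filtrations of lifts, as in Grothendieck--Messing theory. Suppose that the Hodge filtration of $\tilde f$ agrees with $\Fil^\bullet$ modulo $p^n$, where $n\geq1$. Modulo $p^{n+1}$ the two differ by a tangent vector to the flag variety of $\cG$-filtrations. The Kodaira--Spencer map from $f^*T_{\cS}$ to this tangent space is injective, hence bijective by dimension. Changing $\tilde f$ by $p^n\xi$ changes its Hodge filtration modulo $p^{n+1}$ by the image of $\xi$. This follows from Taylor's formula, whose higher terms vanish modulo $p^{n+1}$ because $p>2$. So, after shrinking $\Spf A$, we can achieve agreement modulo $p^{n+1}$.

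For every $n$ we thus get a lift whose Hodge filtration is $\gamma\Fil^\bullet$, with $\gamma\in1+p^n\End(M)$. For large $n$, the element $\gamma$ preserves $N$ and $\Phi N$. Then $(\Phi N)^\sharp=N$ for this filtration as well.
\end{proof}

\subsection{Hecke translates}

\begin{proposition}\label{prop:hecke}
Let $N$ be a horizontal split lattice. There is a subgroup $\Gamma\subset K_p$ which preserves $\Lambda(\Phi N)$ and has the following property. If $g\in G(\Q_p)$ and $g\Lambda_0$ is $\Gamma$-stable, then there is a morphism $f':C\to\cS$ such that
\begin{enumerate}
\item $(f,f')$ factors through $\mathscr T_g$, and $f'$ has the same $\ell$-adic monodromy as $f$;
\item the $F$-crystal of $f'$ is the one attached to a split lattice $M'$ in $\cE$ with $\Lambda(M')=g\Lambda_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\tilde f$ from Lemma \ref{lem:lift}, and shrink $\Spf A$ so that $\Phi N$ defines a Fontaine--Laffaille lattice. We use an algebraic closure of $\bW[1/p]$ as the base point of $\Spec A[1/p]$.

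\medskip
\textbf{Step 1: the group $\Gamma$.}
Over $\bW$, the Hodge filtration of $\tilde f$ is a $\cG$-filtration congruent to $V^{\geq\bullet}$ modulo $p$. So it is $\exp(u)V^{\geq\bullet}$ for some $u\in\fu\otimes\bW$. Recall that $(B_{\cris}^+)^{\varphi=p}$ surjects onto $B_{\mathrm{dR}}^+/\Fil^1$ with kernel $\Q_pt$. Lift $u$ to $\tilde u\in\fu\otimes(B^+_{\cris})^{\varphi=p}$, and put
\[\iota=\exp(\tilde u)\,\mu(t)^{-1}\in G(B_{\cris}).\]
Since $\fu$ has weight $-1$, we have $\mu(p)\sigma(\iota)=\iota$. Since $\tilde u-u\in\fu\otimes\Fil^1$, we have $\iota(V)\subset\Fil^0$. So $\iota$ identifies $V$ with $\Fil^0(M\otimes B_{\cris})^{\varphi=1}$, which is the fiber of $\tilde f^*\V_p[1/p]$. This identification respects the $s_\alpha$. Let $\Gamma\subset G(\Q_p)$ be the image of $\pi_1(\Spec A[1/p])$.

We normalize $\tilde u$ as follows. Let $\zeta\in\Z_p$ be a primitive $(p-1)$-st root of unity. Choose $\gamma$ in the Galois group of $\bW[1/p]$ with $\gamma t=\zeta^{-1}t$. As $\gamma\tilde u-\tilde u\in t\fu$ and $\zeta\neq1$, we may change $\tilde u$ by an element of $t\fu$ so that $\gamma\tilde u=\tilde u$. Then $\gamma(\iota)=\iota\mu(\zeta)$, so $\mu(\zeta)\in\Gamma$.

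\medskip
\textbf{Step 2: every Fontaine--Laffaille lattice $L$ is split, and $\bT(L)=\Lambda(L)$.}
By strong divisibility, the Hodge polygon of $L\otimes\bW$ equals its Newton polygon. So it is the sum of its isoclinic parts, and $p^{-i}\varphi$ is bijective on the part of slope $i$ \cite[Theorem 1.6.1]{Ka}. That is, $L$ is split. The lattice $\bT(L)\subset V$ is also graded. Indeed, it is stable under $\mu(\zeta)$, and the eigenvalues $\zeta^i$ are distinct modulo $p$ because $w\leq p-2$.

It remains to compare the lattices induced on $V^{\leq i}/V^{<i}$. The corresponding subquotient of $L\otimes\bW$ is the Fontaine--Laffaille module $\Lambda(L)^i\otimes\bW$ of pure weight $i$. The exact functor $\bT$ sends it to $t^{-i}\Lambda(L)^i$, and $\iota$ acts on this subquotient by $t^{-i}$. This proves the claim.

Taking $L=M$, we see that $\iota$ trivializes $(\V_p,s_\alpha)$ and that $\Gamma\subset K_p$. Taking $L=\Phi N$, we see that $\Gamma$ preserves $\Lambda(\Phi N)$.

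\medskip
\textbf{Step 3: the translate.}
Suppose that $g\Lambda_0$ is $\Gamma$-stable. Then the generic fiber of $\tilde f$ lifts to $S_{K\cap gKg^{-1}}$. Translating by $g$ gives $\tilde f':\Spec A[1/p]\to S$ with
\[\tilde f'^*\V_p=g\Lambda_0,\qquad\tilde f'^*\V_\ell=\tilde f^*\V_\ell.\]
By Lemma \ref{lem:nos} for the ring $A_{(p)}$, the map $\tilde f'$ extends to $\Spec A\to\cS$ after shrinking. By the same lemma for the local rings of $C$, its reduction extends to $f':C\to\cS$. As $\mathscr T_g$ is closed, $(\tilde f,\tilde f')$ factors through it, and hence so does $(f,f')$. This proves (1).

By Theorem \ref{thm:FL}, we have $g\Lambda_0=\bT(M')$ for a Fontaine--Laffaille lattice $M'$, and $\tilde f'^*\V_{\FL}$ is isomorphic to $M'$. By Step 2, $M'$ is split and $\Lambda(M')=g\Lambda_0$. We have identified the isocrystal of $f'$ with $\cE$ over a dense open subset of $C$. Theorem \ref{thm:ff} extends the identification to $\ol C$, which proves (2).
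\end{proof}

\subsection{Curves with central monodromy}

The next lemma is needed only for the last assertion of Theorem \ref{thm:main}. An ordinary point $x$ over a finite field lifts to a special point (\cite[\S8]{BST1}; see \cite{MY} for a proof that does not use independence of $\ell$). By the reciprocity law, the Galois representations at a special point come from algebraic Hecke characters. Hence, for some $n\geq1$, the $n$-th powers of the $\ell$-adic and the linearized crystalline Frobenius at $x$ have the same characteristic polynomial, and its coefficients are rational.

\begin{lemma}\label{lem:central}
If $f:C\to\cS$ is generically ordinary and the geometric monodromy of $f^*\V_\ell$ is central in $G$, then $f$ is constant.
\end{lemma}

\begin{proof}
Descend $f$ to a finite field. The arithmetic monodromy is abelian, so the geometric monodromy is finite by class field theory \cite[1.3.1]{De1}. After passing to a finite cover and a larger finite field, we may assume that it is trivial and that $C$ has an ordinary rational point $x_0$. By the preceding paragraph, the crystalline Frobenius eigenvalues at any ordinary closed point $x$ are then the $(\deg x)$-th powers of those at $x_0$, up to roots of unity.

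Let $\cE_{\leq i}$ be a step of the slope filtration over the ordinary locus, of rank $d$. Its determinant is a Tate twist of a unit-root isocrystal, which corresponds to a $\Z_p^\times$-valued character $\chi$ of the fundamental group. We have just seen that $\chi(\mathrm{Fr}_x)/\chi(\mathrm{Fr}_{x_0})^{\deg x}$ is a root of unity. By Chebotarev's theorem, $\chi^{p-1}$ is geometrically trivial.

So over $\ol k$, the line $(\det\cE_{\leq i})^{\otimes(p-1)}$ is spanned by a horizontal section on which $\varphi$ acts by a power of $p$. By Theorem \ref{thm:ff}, it extends to a global section of $(\bigwedge^d\cE)^{\otimes(p-1)}$. Scaling by a power of $p$ and reducing, we get a nonzero section of $(\det Z_i)^{\otimes(p-1)}$ on $\ol C$. Thus $\deg Z_i\geq0$ for all $i$, and $\deg f\leq0$ by \eqref{eq:degree}. Since the Griffiths bundle is ample on $\cS^{\BB}$, the map $f$ is constant.
\end{proof}

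\section{Main Argument}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f:C\to\cS$ be generically ordinary. By Lemma \ref{lem:split}, its isocrystal $\cE$ contains a horizontal split lattice $N$ which is $b$-bounded, with $b=b(C,r)$. Put $\Lambda=\Lambda(\Phi N)$, and let $\Gamma$ be the group given by Proposition \ref{prop:hecke}. Apply Proposition \ref{prop:group} to $(\Gamma,\Lambda)$. We obtain $g\in G(\Q_p)$ such that $g\Lambda_0$ is $\Gamma$-stable, and $G$-equivariant maps $\psi_j$ with
\[g\Lambda_0\ \subset\ \sum_j\psi_j\big(\Lambda^{\otimes d_j}\otimes(\det\Lambda)^{\otimes e_j}\big)\ \subset\ p^{-c}g\Lambda_0,\qquad d_j\leq c,\]
where $c$ does not depend on $f$. Let $f'$ and $M'$ be given by Proposition \ref{prop:hecke} for this $g$.

Through the $G$-structure of $\cE$, each $\psi_j$ defines a morphism $\cE^{\otimes d_j}\otimes(\det\cE)^{\otimes e_j}\to\cE$ over $C$, which is $\psi_j\otimes1$ over $\bW$. It extends to $\ol C$ by Theorem \ref{thm:ff}. The lattice
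\[N_1=\sum_j\psi_j\big((\Phi N)^{\otimes d_j}\otimes(\det\Phi N)^{\otimes e_j}\big)\]
is horizontal and split, and $M'\subset N_1\subset p^{-c}M'$. It is $cpb$-bounded by Lemma \ref{lem:operations}. Lemma \ref{lem:degree} now gives
\[\deg f'\leq B:=wrc\,p^{c+1}b.\]

Morphisms $\ol C\to\cS^{\BB}$ of degree at most $B$ are parametrized by a scheme of finite type over $k$. If $k$ is finite there are finitely many of them, and hence finitely many orbits.

Finally, let $k$ be algebraically closed. The morphism $f'$ is generically ordinary, and it has maximal monodromy if $f$ does. So it suffices to show that only finitely many morphisms of degree at most $B$ have these two properties. The morphisms sending $C$ into $\cS$ form a constructible subset of the scheme above. If the claim failed, there would be a non-constant family $h:C\times Y\to\cS$, over a smooth connected curve $Y$, in which one member $h(\cdot,y)$ has both properties.

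The local system $h^*\V_\ell$ is tame by Lemma \ref{lem:nos}, and the tame fundamental group of $C\times Y$ is the product of those of the factors \cite{Or}. So the monodromy along $Y$ commutes with $G^{\mathrm{der}}$, and is therefore central. By Lemma \ref{lem:central}, $h(x,\cdot)$ is constant whenever $h(x,y)$ is ordinary. Such $x$ are dense in $C$, so the family is constant. This is a contradiction.
\end{proof}

\end{document}
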